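\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ce}{\mathcal{E}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\nd}{\nabla}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tn}{\tilde{\nabla}}
\newcommand{\tR}{\tilde{R}}
\newcommand{\tD}{\tilde{\Delta}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\tRic}{\widetilde{\operatorname{Ric}}}
\newcommand{\LOT}{\textit{lots}}
\newcommand{\IT}[1]{{\rm(}{\it #1}{\rm)}}
\newcommand{\pf}[1]{\smallskip\noindent{\bf #1:}\ }
\newcommand{\epf}{\quad$\blacksquare$\smallskip}

\begin{document}

\title{The ambient obstruction tensor and the curved Casimir operator}
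\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In even dimensions $n\geq 6$, Gover and Peterson found a conformally
invariant, graded injectively elliptic operator on algebraic Weyl
tensors whose value on the Weyl curvature is the Fefferman-Graham
obstruction tensor. We give a short proof of their theorem. Our
operator is a power of an ambient Laplacian, composed on each side with
a polynomial in a single first-order operator, the curved Casimir. The
Casimir, suitably shifted, annihilates both the ambient curvature and
the obstruction, and it commutes with the Laplacian on flat space. The
theorem follows from these facts and a list of ten eigenvalues. No
classification of invariant operators and no tractor-D calculus is
needed.
\end{abstract}

\maketitle

\section{Introduction}

On a conformal 4-manifold, the formula
\begin{equation}\label{bach}
u_{abcd}\mapsto \big(\nd^{(a}\nd^{c)}+P^{ac}\big)u_{abcd}
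\end{equation}
defines an invariant operator on algebraic Weyl tensors; here $P$ is
the Schouten tensor. Its value on the Weyl curvature $C$ is the Bach
tensor. In higher even dimensions the place of the Bach tensor is taken
by the tensor $\cO_{ab}$ that obstructs the ambient metric of Fefferman
and Graham \cite{FGast,FG}. This tensor is the metric gradient of the
total Q-curvature \cite{GrH}, and it has recently been identified with
the conformal Yang-Mills current of the tractor connection \cite{BGKW}.

Gover and Peterson \cite{GP} found the higher-dimensional counterpart
of \eqref{bach}. They showed that for $n\geq6$ no invariant operator
between irreducible bundles takes $C$ to $\cO$. There is, however, an
invariant operator $\bB$ with values in a reducible bundle $W_{2,2}$
which does so. It extends a curved analogue of a long operator of the
deformation complex to an injectively elliptic system. This is
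\cite[Theorem 2.3]{GP}, which is restated below as Theorem~\ref{main}.

The proof in \cite{GP}, the only one known to us, follows the curved
translation principle \cite{ER}. An algebraic Weyl tensor is lifted to
a tractor, a power of an ambient Laplacian is applied, and the result
is mapped into $W_{2,2}$. The first and last maps come from a double
tractor-D operator and its formal adjoint. Naturality of the middle map
is obtained from a long inductive algorithm that converts ambient
expressions to tractor formulae. Non-triviality rests on the
Boe-Collingwood classification \cite{BC}, and ellipticity on two
applications of the Branson-Gover formulae for operators on forms
\cite{BrGo}.

We keep the three steps, but take
\[
\bB=\text{const}\cdot q(K)\,\Box\,p(K).
\]
Here $\Box$ is induced by a power of an ambient Laplacian, $p$ and $q$
are explicit polynomials with $p(0)=q(0)=1$, and $K$ is a first-order
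operator. The polynomials are chosen so that the composition is well
defined and has the right target (Proposition~\ref{poly}). The point is
that they then act as the identity in every calculation we have to
make. For the identity $\bB(C)=\cO$, this is because $K$ annihilates
the ambient curvature and the obstruction. For the principal symbol, it
is because $K$ commutes with $\Box$ on flat space. What remains of the
symbol is a power of $\Delta+T$ with $T$ nilpotent, and the binomial
series inverts this. Naturality of $\Box$ is a count of derivatives in
the normal form of the ambient metric.

Several ingredients are due to others. Up to a factor and a shift, $K$
is the curved Casimir operator of \v Cap and Sou\v cek \cite{CS}, who
also introduced polynomials in it as splitting operators. Its
expression in a conformal scale is in \cite{CGS}. The tangential powers
of the ambient Laplacian, and the derivative count, go back to
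\cite{GJMS}. The idea of recovering $\cO$ from such a power applied to
the ambient curvature is from \cite[Theorem 4.4]{GP}. We prove what we
need of all these. Our contribution is the use of $K$ at both ends of
the translation, and the resulting proofs of the properties of $\bB$.
The only substantial result that we quote is the existence and normal
form of the ambient metric, on which the definition of $\cO$ rests.

Section~\ref{statement} fixes notation and states the theorem. The
operator $K$ is studied in Section~\ref{ambient}, and the theorem is
proved in Section~\ref{proofs}.

\section{The operator on algebraic Weyl tensors}\label{statement}

Throughout, $(M,[g])$ is a conformal manifold of arbitrary signature
and even dimension $n\geq 6$, and
\[
k:=n/2-2\geq 1 .
\]
Our notation is close to that of \cite{GP}. A metric $g$ in the class
is called a scale. It has Levi-Civita connection $\nd$, Laplacian
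$\Delta=\nd^a\nd_a$, and curvature given by
$[\nd_a,\nd_b]v^c=R_{ab}{}^c{}_dv^d$, with
\[
R_{abcd}=C_{abcd}+g_{ac}P_{bd}-g_{bc}P_{ad}+g_{bd}P_{ac}-g_{ad}P_{bc}.
\]

We write $E$, $E^1$ and $E^2$ for the bundles of scalars, 1-forms and
2-forms. The bundle $E^{1,1}$ consists of trace-free symmetric
2-tensors, and $E^{2,1}$ of trace-free tensors
$\beta_{bcd}=\beta_{b[cd]}$ with $\beta_{[bcd]}=0$. A 4-tensor has
\emph{Weyl type} if it is trace-free and has the symmetries of a
curvature tensor; such tensors form $E^{2,2}$. A suffix $[w]$ indicates
conformal weight $w$, and script letters denote spaces of sections.
Thus the algebraic Weyl tensors form $\ce^{2,2}[2]$, while
$\cO\in\ce^{1,1}[2-n]$.

An operator is \emph{natural} if it has a universal formula built by
contraction from $g$, $g^{-1}$, $\nd$ and the curvature. A covariant
$m$-tensor of weight $w$ has \emph{total order} $m-w$. Suppose that a
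natural operator is invariant under constant rescalings of $g$ and
raises total order by $d$. Then it is a sum of terms with $i$
derivatives and $j$ curvature factors, where $i+2j=d$. So its order is
at most $d$, and its terms of order $d$ can be read off on flat space.
We abbreviate lower order terms by $\LOT$.

Let $\bT^{2,2}[w]$ be the bundle of 4-index tractors of Weyl type and
weight $w$. Let $W[w]$ be the subbundle annihilated by contraction with
the canonical tractor $X$. These bundles are described in
Section~\ref{tractors}. The target bundle of \cite{GP} is
$W_{2,2}:=W[2-n]$. Its composition factors are
\[
E^{2,2}[6-n],\qquad E^{2,1}[4-n],\qquad E^{1,1}[2-n],
\]
which in \cite{GP} are written $E_{2,2}[-2]$, $E_{2,1}[-2]$ and
$E_{1,1}[-2]$. The first is a quotient, with projection $\pi$, and the
last is a subbundle.

\begin{theorem}[Gover-Peterson]\label{main}
There is a natural conformally invariant linear differential operator
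$\bB:\ce^{2,2}[2]\to\cW_{2,2}$ for which the following hold.

\noindent\IT{i} The conformally invariant operator
$L:=\pi\bB:\ce^{2,2}[2]\to\ce^{2,2}[6-n]$ is non-trivial and has order
$n-4$.

\noindent\IT{ii} In each scale there is a linear differential operator
$\overline{\bB}$ with $\overline{\bB}\bB=\Delta^{n/2}+\LOT$. In
Riemannian signature, $\bB$ is graded injectively elliptic.

\noindent\IT{iii} $\bB(C)$ lies in the subspace $\ce^{1,1}[2-n]$, and
it is the obstruction tensor $\cO$.
\end{theorem}

\section{Ambient tensors and the curved Casimir}\label{ambient}

\subsection{The ambient metric and tractors}\label{tractors}

We use the following results of Fefferman and Graham
\cite[Chapters 2 and 3]{FG}. The ray bundle $\cq$ of metrics in $[g]$
is a hypersurface in an $(n+2)$-manifold with an $\bR_+$-action,
generated by a vector field $X$. This manifold has a metric $\tg$,
homogeneous of degree 2, such that $Q:=\tg(X,X)$ is a defining function
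for $\cq$ and
\begin{equation}\label{amb}
\tn_AX_B=\tg_{AB},\qquad \tRic_{AB}=Q^{k+1}\tB_{AB}
\end{equation}
with $\tB$ smooth. The pullback of $\tB$ to $\cq$ descends to a natural
conformally invariant section $\cO$ of $E^{1,1}[2-n]$. This is the
obstruction tensor, normalised as in \cite{GP}. Each scale $g$
identifies a neighbourhood of $\cq$ with a neighbourhood of
$\{\rho=0\}$ in $\bR_+\times M\times\bR$, in such a way that
$X=t\partial_t$ and
\begin{equation}\label{normal}
\tg=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho,\qquad
g_\rho=g+2\rho P+O(\rho^2).
\end{equation}
The Taylor coefficients of $g_\rho$ of orders $1,\dots,k+1$ are natural
tensors of $g$, and they vanish when $g$ is flat.

The first equation in \eqref{amb} implies
\begin{equation}\label{XR}
\tn_AQ=2X_A,\qquad X^A\tR_{ABCD}=0 .
\end{equation}
An ambient tensor $V$ has \emph{weight} $w$ if $\tn_XV=wV$. For
example, $X$, $Q$ and $\tR$ have weights $1$, $2$ and $-2$. Tractor
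fields of weight $w$ are the restrictions to $\cq$ of such tensors
\cite{CG}.

In a scale $g$, a tractor field is determined by its values along
$\{t=1,\rho=0\}\cong M$. There we use the frame $X=\partial_t$,
$Z_a=\partial_a$, $Y=\partial_\rho$, whose only non-zero inner products
are $\tg(X,Y)=1$ and $\tg(Z_a,Z_b)=g_{ab}$. Replacing $g$ by
$e^{2\omega}g$ replaces $t$ by $e^{-\omega}t$, and so $Z_a$ by
$Z_a+(\nd_a\omega)X$; the new $Y$ is then fixed by the inner products.
This is the usual transformation law for tractors \cite{BEG}, and it
does not involve the choice of $\tg$. The Christoffel symbols of
\eqref{normal} give
\begin{equation}\label{conn}
\tn_aX=Z_a,\qquad \tn_aZ_b=-P_{ab}X-g_{ab}Y,\qquad \tn_aY=P_a{}^bZ_b .
\end{equation}

Define skew endomorphisms $H$, $N^+_a$ and $N^-_a$ by
\[
\begin{array}{lll}
HX=X, & HZ_b=0, & HY=-Y,\\[1mm]
N^+_aX=0, & N^+_aZ_b=g_{ab}X, & N^+_aY=-Z_a,\\[1mm]
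N^-_aX=Z_a,\quad & N^-_aZ_b=-g_{ab}Y,\quad & N^-_aY=0 .
\end{array}
\]
They act on tensors as derivations, and being skew they preserve Weyl
type. The eigenvalue $h$ of $H$ will be called the \emph{level}. Then
$N^\pm_a$ changes the level by $\pm1$, and we have
\begin{equation}\label{HN}
g^{ab}[N_a^+,N_b^-]=nH,\qquad \tn_a=\nd_a+N^-_a-P_a{}^bN^+_b .
\end{equation}
The second equation restates \eqref{conn}, with $\nd$ acting on the
components of a tractor in our frame.

Let us decompose a tractor $V$ of Weyl type. We write $V_{YbYd}$ for
$V(Y,Z_b,Y,Z_d)$, and so on. The level of a component is the number of
$Y$'s inserted minus the number of $X$'s. Up to symmetry, the
components of levels $2$, $1$ and $0$ are
\[
V_{YbYd};\qquad V_{Ybcd},\ V_{XYYd};\qquad
V_{abcd},\ V_{XbYd},\ V_{XYcd},\ V_{XYXY}.
\]
The Bianchi identity gives $V_{XYcd}$ in terms of $V_{XbYd}$. The trace
condition
\[
g^{ac}V_{aBcD}+V_{XBYD}+V_{YBXD}=0
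\]
makes $V_{YbYd}$ trace-free. It also gives $V_{XYXY}$, and the traces
of $V_{Ybcd}$ and $V_{abcd}$, in terms of $V_{XYYd}$ and $V_{XbYd}$. So
the free data are the trace-free parts of $V_{YbYd}$, $V_{Ybcd}$ and
$V_{abcd}$, the 1-form $V_{XYYd}$, and the arbitrary 2-tensor
$V_{XbYd}$. Exchanging $X$ and $Y$ gives the negative levels. Hence, in
a scale, $\bT^{2,2}[w]$ is the sum of the ten bundles in the second row
of Table~\ref{tab}, where weights are suppressed.

The subbundle $W[w]$ is the sum of the three starred bundles. We write
$\pi$ for the projection of $\bT^{2,2}[w]$ onto the summand
$E^{2,2}[w+4]$. On $W[w]$ this is the pullback to $\cq$, and so is
independent of the scale.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.3}
\setlength{\arraycolsep}{2.6pt}
\begin{array}{c|c|cc|cccc|cc|c}
h & 2 & 1 & 1 & 0 & 0 & 0 & 0 & -1 & -1 & -2\\ \hline
 & E^{1,1}{*} & E^{2,1}{*} & E^1 & E^{2,2}{*} & E^{1,1} & E^2 & E
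 & E^{2,1} & E^1 & E^{1,1}\\
\kappa & 2n & 3n{-}3 & n{-}1 & 4n{-}4 & 2n & 2n{-}4 & 0
 & 3n{-}3 & n{-}1 & 2n\\
\lambda & 0 & 1 & n & 0 & n{-}2 & n & 2n{-}2 & n{-}3 & 2n{-}4 & 2n{-}8
\end{array}
\]
\caption{The summands of $\bT^{2,2}[w]$, with their levels $h$, their
$\mathfrak{so}(n)$-Casimir eigenvalues $\kappa$, and the eigenvalues
$\lambda$ of $K_0$ for $w=2-n$.}\label{tab}
\end{table}

\subsection{The Casimir operator and two polynomials}\label{casimir}

For an ambient 4-tensor $V$, put
\begin{equation}\label{K}
\begin{aligned}
(KV)_{ABCD}:={}&(X_A\tn^E-X^E\tn_A)V_{EBCD}+\cdots\\
&+(X_D\tn^E-X^E\tn_D)V_{ABCE}-4V_{ABCD},
\end{aligned}
\end{equation}
with one bracketed term for each of the four indices. This operator
preserves weight, and by \eqref{XR} it commutes with multiplication by
$Q$. It therefore acts on tractor fields, and its definition makes no
use of a scale. (At the weights $-2$ and $2-n$ it is
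$n-\frac12\mathcal{C}$, where $\mathcal{C}$ is the curved Casimir as
normalised in \cite{CGS}.)

\begin{lemma}\label{triangular}
The operator $K$ is natural and preserves $\ct^{2,2}[w]$ and $\cW[w]$.
In a scale,
\begin{equation}\label{Kscale}
K=K_0+g^{ab}N^+_a\nd_b-P^{ab}N^+_aN^+_b ,
\end{equation}
where $K_0$ acts on each summand of Table~\ref{tab} by the constant
\begin{equation}\label{eig}
\lambda=(w+n/2)h+2n-2-\tfrac12(h^2+\kappa).
\end{equation}
\end{lemma}

\pf{Proof} Substitute $\tn_A=Y_A\tn_X+Z_A{}^a\tn_a+X_A\tn_Y$ in
\eqref{K}. The terms in $\tn_Y$ cancel, and we are left with
$K=wH+g^{ab}N^+_a\tn_b-4$. By \eqref{HN} this is \eqref{Kscale}, with
\[
K_0=wH+g^{ab}N^+_aN^-_b-4 .
\]
For the form $\frac12\operatorname{tr}$, the element $H$ has norm 1 and
the $N^+_a$ are dual to the $N^-_a$. So the Casimir elements of
$\mathfrak{so}(n+2)$ and $\mathfrak{so}(n)$ differ by
\[
H^2+g^{ab}(N^+_aN^-_b+N^-_bN^+_a)=H^2-nH+2g^{ab}N^+_aN^-_b .
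\]
Recall that the Casimir of $\mathfrak{so}(m)$, in any signature, acts
by $\sum_i\mu_i(\mu_i+m-2i)$ on trace-free tensors whose Young diagram
has rows $\mu_i$. For $m=n$ this gives the row $\kappa$ of the table.
For $m=n+2$ and Weyl type it gives $4n+4$. Thus
$2g^{ab}N^+_aN^-_b=4n+4-\kappa-h^2+nh$, which yields \eqref{eig}.

Finally, $K_0$ and $\nd$ preserve each summand, and $N^+_a$ commutes
with contraction with $X$ because $N^+_aX=0$. So $K$ preserves
$\cW[w]$. \epf

The last row of the table is \eqref{eig} for $w=2-n$, where
$w+n/2=-k$. \emph{The seven unstarred eigenvalues are non-zero}, since
$n\geq6$. For $w=-2$ we have $w+n/2=k$, so the row is reflected by
$h\mapsto-h$. The eigenvalues on $W[-2]$, at levels $0$, $1$ and $2$,
are therefore $0$, $n-3$ and $2n-8$. Set
\[
p(x):=\Big(1-\frac{x}{n-3}\Big)\Big(1-\frac{x}{2n-8}\Big),\qquad
q(x):=\prod_{\lambda}\Big(1-\frac{x}{\lambda}\Big),
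\]
where $\lambda$ runs, with multiplicity, over the seven unstarred
entries.

\begin{proposition}\label{poly}
\IT{i} For each $u\in\ce^{2,2}[2]$ there is a unique $Su\in\cW[-2]$
with $\pi Su=u$ and $KSu=0$. It equals $p(K)V$ for any $V\in\cW[-2]$
with $\pi V=u$. Hence $S$ is a natural conformally invariant
differential operator.

\noindent\IT{ii} The operator $q(K)$ maps $\ct^{2,2}[2-n]$ into
$\cW_{2,2}$, and it fixes every $V$ with $KV=0$.
\end{proposition}

\pf{Proof} By \eqref{Kscale}, $K-K_0$ strictly raises the level. So
$K$ is triangular, with constants on the diagonal. A triangular
operator with constant diagonal entries $\lambda_i$ is annihilated by
$\prod_i(x-\lambda_i)$. Applying this on the quotient
$\ct^{2,2}[2-n]/\cW_{2,2}$, and noting that $q(0)=1$, we obtain
\IT{ii}.

In the same way, $p(K)$ vanishes on the kernel of $\pi$ in $\cW[-2]$.
Thus $Su:=p(K)V$ depends only on $u=\pi V$. The eigenvalue at level $0$
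is zero, so $K$ maps $\cW[-2]$ into this kernel. It follows that
$\pi Su=p(0)u=u$ and that $KSu=p(K)KV=0$. Conversely, if $KV=0$ then
$V=p(K)V=Su$. \epf

\begin{lemma}\label{SC}
$SC=\tR|_\cq$.
\end{lemma}

\pf{Proof} By \eqref{amb} and \eqref{XR}, $\tR|_\cq$ lies in $\cW[-2]$.
From \eqref{conn}, the $Z$-part of $[\tn_a,\tn_b]Z_d$ is
\[
\tR_{abcd}=R_{abcd}-g_{ac}P_{bd}+g_{bc}P_{ad}-g_{bd}P_{ac}+g_{ad}P_{bc}
=C_{abcd},
\]
so $\pi\tR=C$. The contracted Bianchi identity
\begin{equation}\label{bianchi}
\tn^E\tR_{EBCD}=\tn_C\tRic_{BD}-\tn_D\tRic_{BC}
\end{equation}
shows that the divergence of $\tR$ is $O(Q^k)$, and so vanishes on
$\cq$. Differentiating $X^E\tR_{EBCD}=0$ gives
$-X^E\tn_A\tR_{EBCD}=\tR_{ABCD}$. Hence each of the four bracketed
terms in \eqref{K} contributes $\tR$ along $\cq$, and $K\tR=0$ there.
Now apply Proposition~\ref{poly}\IT{i}. \epf

\section{A conformal Laplacian and the proof of the theorem}\label{proofs}

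We need one more operator. In a scale, put
\[
T:=g^{ab}\big(2N^-_a\nd_b+N^-_aN^-_b\big).
\]
This strictly lowers the level. Here and below, $\nd$ and $\Delta$ act
on the components of a tractor.

\begin{proposition}\label{lap}
There is a natural conformally invariant differential operator
$\Box:\ct^{2,2}[-2]\to\ct^{2,2}[2-n]$ with the following properties.

\noindent\IT{i} $\Box(\tR|_\cq)=c\,\cO$, where $c\neq0$ depends only on
$n$ and $\cO$ is regarded as a tractor of level $2$.

\noindent\IT{ii} If $g$ is flat, then $\Box=(\Delta+T)^k$ and
$K\Box=\Box K$.
\end{proposition}

The proof is in Section~\ref{lapsect}. We first deduce the theorem.

\pf{Proof of Theorem \ref{main}} Define
\begin{equation}\label{B}
\bB:=c^{-1}q(K)\,\Box\,S .
\end{equation}
This is natural and conformally invariant, and it takes values in
$\cW_{2,2}$ by Proposition~\ref{poly}\IT{ii}.

We begin with \IT{iii}. Lemma~\ref{SC} and
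Proposition~\ref{lap}\IT{i} give $\Box SC=c\,\cO$. At weight $2-n$, the
operator $K$ annihilates tractors of level $2$: the eigenvalue there is
$0$, and there is no higher level. So $q(K)\cO=\cO$, and hence
$\bB(C)=\cO$.

Parts \IT{i} and \IT{ii} concern leading terms. For $h=0,1,2$, the
level $h$ part of $\bB$ raises total order by $n-4+h$. As noted in
Section~\ref{statement}, it has order at most $n-4+h$, and its terms of
that order can be found on flat space. For flat $g$ we have
$K\Box Su=\Box KSu=0$. So $q(K)$ again acts as the identity, and
\begin{equation}\label{flat}
c\,\bB=(\Delta+T)^kS\qquad\text{for flat } g .
\end{equation}

For \IT{i}, take orthonormal coordinates on flat space. Let $u_0\neq0$
be a constant tensor of Weyl type in the variables $x^2,\dots,x^n$;
this exists since $n-1\geq4$. Put $u=f(x^1)u_0$, and let
$V\in\cW[-2]$ be the tractor of level $0$ with $\pi V=u$. The term
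$g^{ab}N^+_a\nd_bV$ in \eqref{Kscale} is made up of divergences of $u$,
and these vanish. Thus $KV=0$, and $Su=V$. As $T$ lowers the level,
\eqref{flat} gives $c\,Lu=\Delta^ku=\pm f^{(n-4)}u_0$. So $L$ is
non-trivial, of order exactly $n-4$.

For \IT{ii}, define in any scale
\[
\overline{\bB}:=c\,\pi\Big(\Delta^2-k\,\Delta T+\tbinom{k+1}{2}T^2\Big).
\]
The binomial series for $(1+y/x)^{-k}$ shows that
\[
\Big(x^2-kxy+\tbinom{k+1}{2}y^2\Big)(x+y)^k\equiv x^{k+2}\pmod{y^3}.
\]
On flat space $\Delta$ commutes with $T$. Also $\pi T^3=0$, because all
levels are at most $2$. Therefore \eqref{flat} gives
\[
\overline{\bB}\bB=\pi\Delta^{k+2}S=\Delta^{n/2}
\qquad\text{for flat } g.
\]
In general, $\overline{\bB}$ has order at most $4-h$ on the summand of
level $h$. So $\overline{\bB}\bB$ has order at most $n$, and the terms
involving curvature have lower order. This proves that
$\overline{\bB}\bB=\Delta^{n/2}+\LOT$. In Riemannian signature it
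follows that the graded symbol of $\bB$, formed with the orders
$n-4+h$, has a left inverse at each non-zero covector. \epf

\subsection{Construction of the Laplacian}\label{lapsect}

On ambient 4-tensors, define
\[
(\Lambda V)_{ABCD}:=\tD V_{ABCD}-[\tn^E,\tn_A]V_{EBCD}
+[\tn^E,\tn_B]V_{EACD}.
\]
The commutators are algebraic in $V$ and linear in $\tR$. (On tensors
skew in $AB$, this is the connection-coupled form Laplacian, up to
sign.) The operator $\Lambda$ lowers weight by 2. From \eqref{XR} we
have $\tD Q=2(n+2)$ and $|\tn Q|^2=4Q$. So for $V$ of weight $w$,
\begin{equation}\label{comm}
\Lambda(Q^jV)=Q^j\Lambda V+2j(n+2w+2j)\,Q^{j-1}V .
\end{equation}
In particular, $\Lambda$ lowers the order of vanishing of a homogeneous
tensor along $\cq$ by at most one.

\pf{Proof of Proposition \ref{lap}} Two extensions of a tractor of
weight $-2$ differ by $QV$, with $V$ of weight $-4$. By \eqref{comm},
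\[
\Lambda^k(QV)-Q\Lambda^kV=2\sum_{i=0}^{k-1}(n-6-4i)\,\Lambda^{k-1}V
=2k(n-4-2k)\,\Lambda^{k-1}V=0 .
\]
So $\Lambda^k$ induces an operator from tractors of weight $-2$ to
tractors of weight $2-n$. Let $\Box$ be this operator followed by the
algebraic projection onto tensors of Weyl type. No scale enters this
definition.

To see that $\Box$ is natural, fix a scale and use \eqref{normal}. Let
$\Lambda'$ be the operator obtained on replacing $g_\rho$ by its Taylor
polynomial of degree $k+1$. The coefficients of $\Lambda$ involve at
most two derivatives of $\tg$, so $(\Lambda-\Lambda')V=O(Q^k)$ for
every $V$. By \eqref{comm}, each term of
\[
\Lambda^kV-(\Lambda')^kV=\sum_{i=0}^{k-1}
\Lambda^i(\Lambda-\Lambda')(\Lambda')^{k-1-i}V
\]
then vanishes on $\cq$. We may therefore compute $\Box$ with the
truncated metric, whose coefficients are natural tensors of $g$. The
Christoffel symbols of \eqref{normal} differ from those of $g$ by
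tensors built from $t^{\pm1}$, $\rho$, $g_\rho^{\pm1}$,
$\partial_\rho g_\rho$ and $\nd g_\rho$. Extending $V$ with coordinate
components independent of $\rho$, we obtain a universal natural formula
for $\Box V$. This holds in every scale, so $\Box$ is natural,
conformally invariant and independent of the choice of $\tg$.

For \IT{i}, the second Bianchi identity gives
\[
\tD\tR_{ABCD}=\tn^E\tn_A\tR_{EBCD}-\tn^E\tn_B\tR_{EACD}.
\]
The commutators in $\Lambda$ reverse the order of these derivatives. So
by \eqref{bianchi},
\[
\begin{aligned}
(\Lambda\tR)_{ABCD}={}&\tn_A\tn_C\tRic_{BD}-\tn_A\tn_D\tRic_{BC}\\
&-\tn_B\tn_C\tRic_{AD}+\tn_B\tn_D\tRic_{AC}.
\end{aligned}
\]
Inserting $\tRic=Q^{k+1}\tB$, we get
$\Lambda\tR=4k(k+1)Q^{k-1}F+O(Q^k)$, where
\[
F_{ABCD}:=X_AX_C\tB_{BD}-X_AX_D\tB_{BC}-X_BX_C\tB_{AD}+X_BX_D\tB_{AC}.
\]
The weight of $F$ is $2-n$, so \eqref{comm} reads
$\Lambda(Q^jF)=-4j(k-j)Q^{j-1}F+O(Q^j)$. Hence $\Lambda^k\tR=cF$ along
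$\cq$, with
\[
c=4k(k+1)(-4)^{k-1}\big((k-1)!\big)^2\neq0 .
\]
By \eqref{XR} we have $X^A\tB_{AB}=0$. So, up to symmetry, the only
non-zero component of $F|_\cq$ is $F_{YbYd}=\cO_{bd}$. Thus $F|_\cq$ is
the tractor of Weyl type and level 2 given by $\cO$. This proves
\IT{i}.

For \IT{ii}, let $g$ be flat, with orthonormal coordinates $x^a$. By
the truncation argument we may take $g_\rho=g$. Then $\tg$ is flat,
with linear coordinates $\big(t,\ tx^a,\ t(\rho-|x|^2/2)\big)$ in which
$X$ is the position vector, and $\Lambda=\tD$. On components in these
coordinates, $K+4$ is a constant-coefficient combination of the Killing
fields $X_A\partial_B-X_B\partial_A$. So $K$ commutes with $\tD$.

For a function $f$ of $x$ alone, \eqref{normal} gives
$\tD(t^wf)=t^{w-2}\Delta f$. Applying this to the same components, we
see that $\tD^k$ induces the $k$th power of $g^{ab}\tn_a\tn_b$ along
$M$. By \eqref{HN},
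\[
g^{ab}\tn_a\tn_b=g^{ab}(\nd_a+N^-_a)(\nd_b+N^-_b)=\Delta+T .
\]
This preserves Weyl type, so the projection in the definition of $\Box$
has no effect. Both claims in \IT{ii} follow. \epf

\subsection{Explicit formulae}

Nothing above required a formula for $S$, but one is easily found.
Write a section of $W[-2]$ as
$(\alpha_{abcd},\beta_{bcd},\gamma_{bd})=(V_{abcd},V_{Ybcd},V_{YbYd})$.
By \eqref{Kscale}, the equation $KV=0$ is
\[
\begin{aligned}
(n-3)\beta_{bcd}+\nd^a\alpha_{abcd}&=0,\\
(2n-8)\gamma_{bd}+\nd^c(\beta_{bcd}+\beta_{dcb})-2P^{ac}\alpha_{abcd}&=0 .
\end{aligned}
\]
Therefore
\[
Su=\Big(u_{abcd},\ -\frac{\nd^au_{abcd}}{n-3},\
\frac{\big(\nd^{(a}\nd^{c)}+(n-3)P^{ac}\big)u_{abcd}}{(n-3)(n-4)}\Big).
\]
Up to the factor $(n-3)(n-4)$, this is the splitting operator called
$\mathbb{D}\mathrm{I}$ in \cite{GP}. In dimension 4 the eigenvalue
$2n-8$ vanishes, and the numerator of the last entry becomes the
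operator \eqref{bach}.

\smallskip
\noindent{\bf Remark:} Theorem~\ref{main} asserts existence, and we do
not claim that \eqref{B} coincides with the operator of \cite{GP} on
curved manifolds. The algorithm of \cite{GP} also produces tractor-D
formulae for ambient Laplacian powers. These are of independent
interest, but the theorem does not need them.

\end{document}
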